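# LARGE SAMPLE ACCURACY OF CHI-SQUARE APPROXIMATIONS WITHOUT CRAMÉR'S CONDITION

Claude

*Autonomous unpublished manuscript*

This article determines the worst-case rate of convergence in the chi-square limit theorem for smooth functions of sample means with five or more degrees of freedom. For observations with finite moments of all orders, the Kolmogorov distance to the limit is shown to be $O(n^{-1})$. No smoothness of the distribution is assumed, so that lattice and singular distributions are included. The order $n^{-1}$ cannot be improved, and the result is false with four or fewer degrees of freedom. Applications are given to the likelihood ratio and power divergence tests of goodness of fit, to Wilks' theorem, to Hotelling's statistic and to confidence regions for extrinsic means on manifolds.

**1. Introduction.** The chi-square approximation is the usual way of calibrating a test or a confidence region for a multidimensional parameter. It applies to the likelihood ratio statistic [21], to the statistics of Pearson and Hotelling, and to pivots for means on manifolds [3]. Under Cramér's condition on the characteristic function its error is $O(n^{-1})$, by the Edgeworth expansions of Bhattacharya and Ghosh [2] and Chandra and Ghosh [6]. That condition fails for categorical data and for counts, where the approximation is used most. The present article shows that it can be dropped when the number $d$ of degrees of freedom is at least five.

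For a statistic that is *exactly* a quadratic form in a sample mean, the problem has been solved. Esseen [9] obtained the error $O(n^{-d/(d+1)})$. Bentkus and Götze [1] reached $O(n^{-1})$ for $d\ge9$, and Götze and Zaitsev [16] for $d\ge5$. The latter work builds on the lattice point theory of Götze [13] and of Götze and Margulis (see [14]). Pearson's statistic was treated by Götze and Ulyanov [15].

Most statistics, however, are only approximately quadratic. Their cubic term has order $n^{-1/2}$, far above the accuracy sought. For the multinomial likelihood ratio and the other power divergences [7], the expansions of Siotani and Fujikoshi [19] and Read [18] contain a discontinuous term whose size is a lattice point problem for a convex body. The best bound for it known to us is that of Ulyanov and Zubov [20], which gives the error $O(n^{-1+\mu_d})$ with an explicit $\mu_d>0$ of order $1/d$. The order $n^{-1}$ has been obtained for smooth test functions by Gaunt [11], and for externally randomized statistics by Puchkin and Ulyanov [17]. For means on manifolds, the error stated in [3] in the absence of an absolutely continuous component is $O(n^{-d/(d+1)})$.

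Our argument bears some resemblance to the method of Bhattacharya and Patrangenaru [3]. They expand a nonlinear function of the sample by Taylor's formula and work in a frame adapted to a submanifold, so that tangential and normal components separate. We expand about the sum of *most of the observations*, instead of the population mean. The statistic is then essentially quadratic in the remaining observations. The submanifold is a level surface of the statistic, and only a thin slab along its tangent plane matters. The probability of the slab makes up for the small number of observations left. Cutting a phase into nearly quadratic pieces is a familiar device in the theory of exponential sums [5]. The symmetrization used below goes back to Götze [12], and the passage to theta series to [1, 16].

The article is arranged as follows. Section 2 states the main result (Theorem 2.1), proves that it is sharp (Proposition 2.1) and reduces it to an estimate at high frequencies (Proposition 2.2). Section 3 bounds the average of a lattice functional under a dilation that treats the tangential and normal directions differently (Proposition 3.1). Section 4 carries out the expansion about a random center and completes the proof. Section 5 applies the theorem to (1) tests of goodness of fit, (2) likelihood ratio tests in regular models and (3) studentized means.

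**2. A bound of order $1/n$ for smooth functions of sample means.** Let $X,X_1,X_2,\dots$ be i.i.d. in $\mathbb R^k$, with $EX=0$ and finite moments of all orders. Write $S_n=X_1+\cdots+X_n$ and $\overline X=S_n/n$. Let $W$ be centered normal with the covariance matrix of $X$. Let $H$ be a real Borel function, of class $C^5$ near $0$, such that
$$H(x)=Q(x)+O(|x|^3)\qquad(x\to0)\tag{2.1}$$
for a quadratic form $Q$. *We assume that $Q$ is nonnegative on the support of $W$, and we denote its rank there by $d$.* Thus $Q(W)$ is a weighted sum of $d$ independent $\chi_1^2$ variables with positive weights. Let $G$ be its distribution function.

THEOREM 2.1 (Rate of the chi-square approximation). *If $d\ge5$, then*
$$\sup_x|P(nH(\overline X)\le x)-G(x)|=O(n^{-1}).\tag{2.2}$$
*The same bound holds for any statistics $T_n$ such that $P(|T_n-nH(\overline X)|>C/n)=O(n^{-1})$ for some constant $C$.*

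PROPOSITION 2.1 (Sharpness). *Let $X$ be uniform on $\{-1,1\}^d$, let $H(x)=|x|^2$, and let $\Delta_n$ be the supremum in* (2.2). *Then* (a) *$\liminf n\Delta_n>0$ for every $d$, and* (b) *$\limsup n\Delta_n=\infty$ if $d\le4$.*

PROOF. (a) The statistic takes no value in $(1,1+1/n)$, and $G$ increases by at least $c/n$ on this interval.

(b) Let $r_d(N)$ be the number of $h\in\mathbb Z^d$ with $|h|^2=N$, and take $n=2N$. By Stirling's formula, $P(S_n=2h)\ge cN^{-d/2}$ for each such $h$. The statistic therefore has an atom of mass at least $c\,r_d(N)N^{-d/2}$, and it suffices that $r_d(N)N^{1-d/2}$ be unbounded. For $d=1$ this is clear. For $d=4$ it follows from Jacobi's formula $r_4(N)=8\sum_{q\mid N}q$, valid for odd $N$. The identity $r_{d+1}(N)=\sum_{j\in\mathbb Z}r_d(N-j^2)$ shows that boundedness for $d=2$ or $d=3$ would imply boundedness for $d+1$. □

We turn to the proof of Theorem 2.1. From now on $d\ge5$ and $n$ is large. Positive constants $c,C$, and those implicit in $\lesssim$ and $\asymp$, depend only on $H$, the law of $X$ and any exponent $A$ that is displayed. Put
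$$\eta=\frac1{100d},\qquad\delta=\min\Big(\frac\eta2,\frac1{2k}\Big).$$
By Rosenthal's inequality, for every $A>0$,
$$P(|S_m|\ge\lambda\sqrt m)\lesssim\lambda^{-A}\qquad(m\ge1,\ \lambda>0).\tag{2.3}$$

Restricting to the support of $W$ and changing coordinates, we may assume that $X$ has identity covariance. The symmetric matrix of the form $Q$ is also denoted by $Q$. Since $G$ has a bounded density, the second assertion of the theorem follows from the first. Let $Q+H_3+H_4$ be the Taylor polynomial of $H$, arranged in homogeneous terms, and define
$$Y(s)=Q(s)+n^{-1}H_3(s)+n^{-2}H_4(s),\qquad T=Y(S_n)/n.\tag{2.4}$$
If $|S_n|\le n^{1/2+\delta}$, then $|nH(\overline X)-T|\lesssim n|\overline X|^5\le n^{-1}$. By (2.3) it is enough to prove (2.2) for $T$. Let $F$ be the distribution function of $T$, and let $f,g$ be the characteristic functions of $F,G$.

Fix a probability density $\kappa$ whose characteristic function $\hat\kappa$ is smooth and supported in $[-1,1]$. With $\kappa_n(x)=n\kappa(nx)$, the usual smoothing argument gives
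$$\sup|F-G|\le2\sup|(F-G)*\kappa_n|+C/n.\tag{2.5}$$
Indeed, choose $h$ so that $\kappa$ gives mass at least $3/4$ to $[-h,h]$. By monotonicity of $F$, there is an interval of length $2h/n$ on which $F-G$, or its negative, exceeds $\sup|F-G|-C/n$. Evaluate the convolution at its midpoint.

Let $\chi$ be smooth and even, equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$. Put $t_0=n^{1/2-\eta}$, and let $\tau$ run through the numbers $2^jt_0/n\le1$, $j\ge0$. Define
$$\psi_\tau(y)=\int e^{i\theta y}\Big\{\chi\Big(\frac\theta{2\tau}\Big)-\chi\Big(\frac\theta\tau\Big)\Big\}\hat\kappa(\theta)\frac{d\theta}{2\pi i\theta}.\tag{2.6}$$
The integrand is supported in $\tau\le|\theta|\le4\tau$, and $|\psi_\tau(y)|\lesssim(1+\tau|y|)^{-A}$ for every $A$. Fourier inversion in (2.5), with $t=n\theta$, yields
$$\sup|F-G|\lesssim\frac1n+\int_{|t|\le2t_0}\frac{|f-g|}{|t|}\,dt+\int_{|t|\ge t_0}\frac{|g|}{|t|}\,dt+\sum_\tau\sup_y|E\psi_\tau(Y(S_n)-y)|.\tag{2.7}$$
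Since $|g(t)|\lesssim|t|^{-d/2}$, the second integral is $O(t_0^{-d/2})=O(n^{-1})$.

LEMMA 2.1 (Low frequencies). *The first integral in* (2.7) *is $O(n^{-1})$.*

PROOF. Write $T_\varepsilon=Q+\varepsilon H_3+\varepsilon^2H_4$. Let $\gamma$ be the standard normal density on $\mathbb R^k$ and $P_j$ the Edgeworth polynomials of $X$. Then $P_j(-z)=(-1)^jP_j(z)$ and $\int P_j\gamma=0$. Define
$$g(t,\varepsilon)=\int e^{itT_\varepsilon(z)}\Big(1+\sum_{j=1}^4\varepsilon^jP_j(z)\Big)\gamma(z)\,dz.$$

First take $\varepsilon=n^{-1/2}$, so that $T=T_\varepsilon(S_n/\sqrt n)$. For $|\xi|\le c\sqrt n$, the characteristic function of $S_n/\sqrt n$ differs from the Fourier transform of the above Edgeworth density by $O(n^{-5/2}e^{-|\xi|^2/8})$ ([4], Section 9). For $|t|\le2t_0$ consider $u(z)=e^{itT_\varepsilon(z)}\chi(|z|/n^\delta)$. Its support has volume $O(n^{1/2})$, and its derivatives of order $j$ are $O(n^{j(1/2-\eta+\delta)})$. Hence $|\hat u|\lesssim n^{1/2}$, and the integral of $|\hat u|$ over $|\xi|>c\sqrt n$ is $O(n^{-2})$. Parseval's identity and (2.3) give
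$$|f(t)-g(t,n^{-1/2})|\lesssim n^{-2}\qquad(|t|\le2t_0).\tag{2.8}$$

Next, for each fixed polynomial $p$,
$$\Big|\int e^{itT_\varepsilon}p\,\gamma\,dz\Big|\lesssim|t|^{-d/2}\qquad(0\le\varepsilon\le n^{-1/2},\ 1\le|t|\le n).\tag{2.9}$$
To see this, insert the cutoff $\chi(|z|/n^\delta)$, at a cost smaller than any power of $1/n$, and fix the component $z_0$ of $z$ in $\ker Q$. In the remaining $d$ variables the Hessian of $T_\varepsilon$ is $2Q+o(1)$, and the higher derivatives are bounded. The squared modulus of the integral is a double integral with phase $t\{T_\varepsilon(z+h)-T_\varepsilon(z)\}$. The expression in braces has $z$-gradient of length at least $c|h|$, and all its $z$-derivatives are $O(|h|)$. Integration by parts bounds the double integral by $Ce^{-c|z_0|^2}\int_{\mathb{R}^d}(1+|t||h|)^{-d-1}dh$, and (2.9) follows.

The substitution $z\to-z$ shows that $g(t,\varepsilon)$ is even in $\varepsilon$, and $g(t,0)=g(t)$. The derivative $\partial_\varepsilon^2g$ is a combination of integrals (2.9), with coefficients of degree at most two in $t$. It vanishes at $t=0$ and is Lipschitz in $t$ for $|t|\le1$. Therefore
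$$|g(t,n^{-1/2})-g(t)|\lesssim n^{-1}\min(|t|,|t|^{2-d/2})\qquad(|t|\le n).$$
The right side is integrable against $dt/|t|$, because $d>4$. Combine this with (2.8) for $|t|\ge1/n$, and use $|f(t)-g(t)|\lesssim|t|$ for $|t|<1/n$. □

There are $O(\log n)$ values of $\tau$, and $\sum\tau^{1/4}\lesssim1$. Theorem 2.1 is thus reduced to the following estimate, which is proved in Section 4.

PROPOSITION 2.2 (High frequencies). *For $n^{-1/2-\eta}\le\tau\le1$,*
$$\sup_y|E\psi_\tau(Y(S_n)-y)|\lesssim\tau^{1/4}n^{-1}+n^{-2}.$$

**3. Averages of a lattice functional under anisotropic dilations.** For a discrete subgroup $M$ of a Euclidean space, let $|M|$ be its covolume in its linear span. For a lattice $\Delta\subset\mathbb R^{2d}$ put
$$\alpha_i(\Delta)=\max\{|M|^{-1}:M\subset\Delta\text{ of rank }i\},\qquad\alpha(\Delta)=\max_{0\le i\le2d}\alpha_i(\Delta),$$
with $\alpha_0=1$. By Minkowski's theorems, a ball of radius $R\ge1$ about $0$ contains $O(R^{2d}\alpha(\Delta))$ points of $\Delta$. Consequently
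$$\sum_{v\in\Delta}e^{-c|v|^2}\lesssim\alpha(\Delta).\tag{3.1}$$
Also, $\alpha(\Delta)\lesssim1$ if all nonzero vectors of $\Delta$ have length at least $c$. A linear map that is bounded together with its inverse changes each $\alpha_i$ by a bounded factor.

The group $\mathrm{SL}_2(\mathbb R)$ acts on $\mathbb R^d\times\mathbb R^d$ by acting on each of the $d$ pairs $(x_j,y_j)$. We use the elements
$$a_t(x,y)=(x/t,ty),\qquad u_s(x,y)=(x,y+sx),$$
which satisfy $a_tu_s=u_{t^2s}a_t$. The following result of Götze and Margulis [14] is also quoted and used in [16].

THEOREM 3.1 ([14]). *Let $\beta>2/d$. For every lattice $\Delta\subset\mathbb R^{2d}$ and every $g\in\mathrm{SL}_2(\mathbb R)$,*
$$\int_{\mathrm{SO}(2)}\alpha(go\Delta)^\beta\,do\le C(\beta,d)\,\|g\|^{\beta d-2}\alpha(\Delta)^\beta,$$
*where $do$ is normalized Haar measure.*

For $0\le s\le1$, write $u_s$ as a bounded upper triangular matrix times a rotation through the angle $\arctan s$. Conjugation by $a_t$, $t\ge1$, keeps the triangular factor bounded. Hence
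$$\int_0^1\alpha(a_tu_s\Delta)^\beta\,ds\lesssim t^{\beta d-2}\alpha(\Delta)^\beta\qquad(t\ge1).\tag{3.2}$$

Let $a_t',u_s'$ denote the maps that act as $a_t,u_s$ on the first $d-1$ pairs and fix the last pair. For $d=5$ this action has the critical exponent when $\beta=1/2$. The point of the next lemma is that nothing is lost in the term $\alpha_d$. Its proof uses a system of inequalities of the kind introduced by Eskin, Margulis and Mozes [8].

LEMMA 3.1. *For every lattice $\Delta\subset\mathbb R^{2d}$ and every $r\ge1$,*
$$\int_0^1\alpha(a_r'u_s'\Delta)^{1/2}ds\lesssim r^{(d-5)/2}\Big\{\alpha_d(\Delta)^{1/2}+r^\eta\sum_{i\ne d}\alpha_i(\Delta)^{1/2}\Big\}.$$

PROOF. We first show that, for nonzero $v\in\bigwedge^i\mathbb R^{2d}$ and $t\ge1$,
$$\int_0^1|a_t'u_s'v|^{-1/2}ds\lesssim t^{(d-5)/2}|v|^{-1/2}.\tag{3.3}$$
Put $\lambda=(d-1)/2\ge2$. For a unit vector $w=(x,y)\in\mathbb R^2$,
$$\int_0^1|a_tu_sw|^{-\lambda}ds\lesssim t^{\lambda-2}.\tag{3.4}$$
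Indeed, if $|x|\le1/4$, then $|a_tu_sw|\ge t/2$. Otherwise $|a_tu_sw|\gtrsim t^{-1}+t|s+y/x|$. Passing to the real or the imaginary part extends (3.4) to $w\in\mathbb C^2$.

The eigenvalues of $a_t'$ on $\bigwedge^i\mathbb R^{2d}$ are powers $t^j$ with $|j|\le d-1$. This representation is therefore a direct sum of spaces of binary forms of degree at most $d-1$. Some component of $v$ has norm at least $c|v|$. Factor it into linear forms over $\mathbb C$. In bounded degree, the norm of a product is comparable to the product of the norms. Hölder's inequality with $d-1$ factors, some of which may be constant, and (3.4) now give (3.3).

Fix an integer $N\ge d^3/\eta$, put $t=r^{1/N}$, and define
$$\Phi(\Delta)=\sum_{i=0}^{2d}t^{d(i-d)^2}\alpha_i(\Delta)^{1/2}.$$
Let $0<i<2d$, and let $M_0$ attain $\alpha_i(\Delta)$. If $M\ne M_0$ is another primitive subgroup of rank $i$, then $M\cap M_0$ and $M+M_0$ have ranks $i-j$ and $i+j$ for some $j\ge1$. The inequality $|M\cap M_0|\,|M+M_0|\le|M|\,|M_0|$ ([8], Section 5), together with $|M|\ge|M_0|$, gives $|M|^{-2}\le\alpha_{i-j}(\Delta)\alpha_{i+j}(\Delta)$. The inverse of $a_t'u_s'$ has norm at most $2t$, so
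$$\alpha_i(a_t'u_s'\Delta)^{1/2}\le|a_t'u_s'M_0|^{-1/2}+(2t)^d\max_{j\ge1}\{\alpha_{i-j}(\Delta)\alpha_{i+j}(\Delta)\}^{1/4}.\tag{3.5}$$
The geometric mean of the weights of $i-j$ and $i+j$ in $\Phi$ is at least $t^d$ times the weight of $i$. After multiplication by the latter weight, the last term in (3.5) is thus $O(\Phi(\Delta))$. The first term is estimated by (3.3), and $\alpha_0,\alpha_{2d}$ are invariant.

Let $I(t')$ be the supremum over $\Delta$ of $\Phi(\Delta)^{-1}\int_0^1\Phi(a_{t'}'u_s'\Delta)\,ds$. We have shown that $I(t)\lesssim t^{(d-5)/2}$. For $t'\ge1$, the commutation relation gives
$$\int_0^1\Phi(a_{tt'}'u_s'\Delta)\,ds\le\int_{-1}^1\int_0^1\Phi(a_t'u_{s'}'a_{t'}'u_s'\Delta)\,ds'\,ds\lesssim I(t)I(t')\Phi(\Delta).$$
Since $N$ is fixed, $I(r)\lesssim r^{(d-5)/2}$. Finally $\alpha^{1/2}\le\Phi$, the weight of $\alpha_d^{1/2}$ is $1$, and the other weights are at most $t^{d^3}\le r^\eta$. □

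PROPOSITION 3.1. *Let $\Lambda=\Lambda_1\times\Lambda_2$, where $\Lambda_1,\Lambda_2$ are lattices in $\mathbb R^d$ whose nonzero vectors have length at least $c$. Let $0<\tau\le1$, $r\ge1$ and $b>0$, with $b^2\tau\ge2$, and put $K=b\tau$. Then*
$$\frac1\tau\int_\tau^{4\tau}\alpha(a_r'a_bu_\theta\Lambda)^{1/2}d\theta\lesssim r^{(d-5)/2}K^{(d-4)/2}\{1+r^\eta(K^{-1/20}+K^{-d})\}.\tag{3.6}$$

PROOF. Put $\Delta_\theta=a_bu_\theta\Lambda$, so that $\Delta_{\theta+s/b^2}=u_s\Delta_\theta$. For $0\le s\le1$, the part of $u_s$ acting on the last pair is bounded and commutes with $a_r'$. The left side of (3.6) is therefore at most
$$\frac C\tau\int_{\tau/2}^{4\tau}\int_0^1\alpha(a_r'u_s'\Delta_\theta)^{1/2}ds\,d\theta.$$
By Lemma 3.1, it remains to average $\alpha_i(\Delta_\theta)^{1/2}$ over $[\tau/2,4\tau]$.

For $\theta$ in this interval, the lattice $\Lambda_\theta=a_{1/\tau}u_\theta\Lambda$ consists of the vectors $(\tau x,(y+\theta x)/\tau)$, with $x\in\Lambda_1$ and $y\in\Lambda_2$. If $y=0$, the second component has length at least $|x|/2$. If $y\ne0$, then either $\tau|x|\ge|y|/8$ or $|y+\theta x|\ge|y|/2$. Hence $\alpha(\Lambda_\theta)\lesssim1$.

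If $K<1$, then $\Delta_\theta=a_K\Lambda_\theta$ has $\alpha(\Delta_\theta)\lesssim K^{-d}$, which implies (3.6).

Let $K\ge1$. Cover $[\tau/2,4\tau]$ by $O(1/\tau)$ intervals $[\theta,\theta+\tau^2]$, on each of which $\Delta_{\theta+\tau^2s}=a_Ku_s\Lambda_\theta$. By (3.2), the average of $\alpha(\Delta_\theta)^\beta$ is $O(K^{\beta d-2})$ for $\beta=1/2$ and for $\beta=9/20$. The first value bounds the term $i=d$. For $i\ne d$, the norm of $a_K^{-1}$ on $\bigwedge^i\mathbb R^{2d}$ is at most $K^{d-1}$. Hence $\alpha_i(\Delta_\theta)\lesssim K^{d-1}$, and
$$\alpha_i(\Delta_\theta)^{1/2}\lesssim K^{(d-1)/20}\alpha(\Delta_\theta)^{9/20}.$$
The average of the right side is $O(K^{(d-4)/2-1/20})$. □

**4. Expansion about a random center and the estimate at high frequencies.** Fix $\tau$ and $y$ as in Proposition 2.2, and set
$$m=\lfloor n^{-\eta}\min\{n,(n/\tau)^{2/3}\}\rfloor.\tag{4.1}$$
Then $m\gtrsim n^{2/3-\eta}$ and $\tau m\gtrsim n^{1/2-2\eta}$. Split the sample so that $S_n=S+U+V$, where $U$ and $V$ are sums of $m$ observations each and the three terms are independent.

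In the next two lemmas *we condition on $S$ and assume $|S|\le n^{1/2+\delta}$*. All estimates are uniform in such $S$. Let $B$ be the Hessian matrix of $Y$ at $S$, so that $B=2Q+o(1)$. Define
$$L=2QS,\qquad\sigma=|L|+\sqrt m,\qquad b=m/\sigma,\qquad R=\frac{|Q(S)-y|}{\sigma\sqrt m}.\tag{4.2}$$
The vector $L$ is normal to the level surface of $Q$ through $S$, and $b$ will be the thickness of the slabs.

Let $\varphi$ be the characteristic function of $X$. Let $\omega(x)=e^{1-x^2}$, and write $\omega(x)=\int e^{isx}\hat\omega(s)\,ds$, where $\hat\omega$ is positive and even. With $U'$ an independent copy of $U$ and $\tilde U=U-U'$, put
$$\Gamma(\xi)=\int\hat\omega(s)\,|\varphi(\xi+sL/m)|^m\,ds,\qquad\Theta(\theta)=E\big[\omega(L\cdot\tilde U/m)\,\Gamma(\theta B\tilde U)\big].\tag{4.3}$$
Both functions are even.

LEMMA 4.1 (Localization to slabs). *One has*
$$|E[\psi_\tau(Y(S_n)-y)\mid S]|\lesssim(1+R)^{-2}\,\frac1\tau\int_\tau^{4\tau}\Theta(\theta)^{1/2}d\theta+n^{-2}.$$

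PROOF. Partition $\mathbb R^k$ into the cells
$$D_{lj}=\{u:l\le L\cdot u/m<l+1,\ j\le|u|/\sqrt m<j+1\},\qquad l\in\mathbb Z,\ j\ge0.$$
By (2.3), the cells with $j\ge n^\delta$ may be discarded at a cost $O(n^{-2})$. Call a pair of remaining cells $D_{lj},D_{l'j'}$ *relevant* if $|Y(S+u+v)-y|\le m$ for some $u\in D_{lj}$ and $v\in D_{l'j'}$. By the decay of $\psi_\tau$, the other pairs contribute $O(n^{-2})$ in total.

On the remaining cells,
$$Y(S+u+v)=Q(S)+L\cdot u+L\cdot v+Q(u+v)+O(n^{1/2+3\delta}),$$
and the last term is $o(m)$. With $J=1+\max(j,j')$, a relevant pair therefore satisfies
$$|l+l'+(Q(S)-y)/m|\lesssim J^2,\qquad R\lesssim J^2.\tag{4.4}$$

Taylor's formula at $S$ gives the exact identity
$$Y(S+u+v)=Y(S+u)+Y(S+v)-Y(S)+Bu\cdot v+\rho(u,v).$$
Here $\rho$ is a sum of boundedly many monomials of degrees $3$ and $4$, with coefficients $O(n^{-1})$ and $O(n^{-2})$, respectively. For $|\theta|\le4\tau$ and $|u|,|v|\le2n^\delta\sqrt m$, each monomial of $\theta\rho$ is $O(\tau n^{3\delta-1}m^{3/2})=O(1)$, by (4.1). Expand $e^{i\theta\rho}$ in a power series. On a pair of cells, $e^{i\theta Y(S+u+v)}$ then becomes a linear combination of functions
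$$p(u)q(v)e^{i\theta Bu\cdot v},\qquad|p|\le1_{D_{lj}},\quad|q|\le1_{D_{l'j'}},$$
whose coefficients have a bounded absolute sum.

Apply the Cauchy–Schwarz inequality in $V$, using $1_{D_{l'j'}}(v)\le\omega(L\cdot v/m-l')$. Expanding the square and integrating over $V$, we obtain
$$\begin{aligned}|E\,p(U)q(V)e^{i\theta BU\cdot V}|^2&\le P(V\in D_{l'j'})\,E_V\Big[\omega(L\cdot V/m-l')\,\big|E_U\,p(U)e^{i\theta BU\cdot V}\big|^2\Big]\\&\le P(V\in D_{l'j'})\,\Theta_l,\end{aligned}$$
where
$$\Theta_l=E\big[1\{\lfloor L\cdot U/m\rfloor=\lfloor L\cdot U'/m\rfloor=l\}\,\Gamma(\theta B\tilde U)\big].$$
Since $\omega\ge1$ on $[-1,1]$, we have $\sum_l\Theta_l\le\Theta(\theta)$.

Fix $j\le j'$; the opposite case is handled by exchanging $U$ and $V$. By (4.4), $l+l'$ takes $O(J^2)$ values on relevant pairs. For each value, apply the Cauchy–Schwarz inequality to the sum over $l$. The relevant pairs with these $j,j'$ then contribute at most
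$$CJ^2P(|V|\ge j'\sqrt m)^{1/2}\,\Theta(\theta)^{1/2}$$
to the conditional expectation of $e^{i\theta Y(S_n)}$. Sum over $j,j'$ with $J^2\gtrsim R$, using (2.3). The result is $O((1+R)^{-2}\Theta(\theta)^{1/2})$. Integration against the kernel in (2.6) finishes the proof. □

LEMMA 4.2 (Reduction to lattices). *One has*
$$\frac1\tau\int_\tau^{4\tau}\Theta(\theta)^{1/2}d\theta\lesssim\frac{\tau^{1/4}}{\sigma\sqrt m}.$$

PROOF. The support of $\tilde X=X_1-X_2$ spans $\mathbb R^k$. It therefore contains $d$ points whose classes form a basis of $\mathbb R^k/\ker Q$. Choose closed balls about these points, so small that one point from each ball always gives a basis. Let $\nu$ be the law of the $k\times d$ matrix $Z$ whose independent columns have the laws of $\tilde X$ conditioned to these balls. From $|\varphi(\xi)|^2\le\exp\{-E(1-\cos\xi\cdot\tilde X)\}$ we get, for some $c_1>0$,
$$|\varphi(\xi)|^m\le\exp\Big\{-c_1m\int\operatorname{dist}(Z^t\xi,2\pi\mathbb Z^d)^2\,\nu(dZ)\Big\}.\tag{4.5}$$

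For a positive function $F_Z$ of $Z$, write $\mathcal G_ZF_Z=\exp\int\log F_Z\,\nu(dZ)$ for its geometric mean. Hölder's inequality states that
$$\int\mathcal G_ZF_Z(x)\,\mu(dx)\le\mathcal G_Z\int F_Z(x)\,\mu(dx)\tag{4.6}$$
for every positive measure $\mu$. Define
$$w_Z(h)=\exp\Big\{-\frac{|h|^2}{4c_1m}-\frac{(L\cdot Zh)^2}{m^2}\Big\},\qquad\Gamma_Z(\xi)=m^{-d/2}\sum_{h\in\mathbb Z^d}w_Z(h)e^{i\xi\cdot Zh}.$$
By Poisson summation, $\Gamma_Z(\xi)$ is a constant multiple of
$$\int\hat\omega(s)\sum_{h'\in\mathbb Z^d}\exp\{-c_1m|Z^t(\xi+sL/m)-2\pi h'|^2\}\,ds.$$
In particular it is positive, and (4.5) and (4.6) give $\Gamma\lesssim\mathcal G_Z\Gamma_Z$.

Insert this bound in (4.3), apply (4.6), and expand $\Gamma_Z$ in its series. Note that
$$E\big[\omega(L\cdot\tilde U/m)e^{i\xi\cdot\tilde U}\big]=\int\hat\omega(s)|\varphi(\xi+sL/m)|^{2m}ds\le\Gamma(\xi).$$
A second application of $\Gamma\lesssim\mathcal G_{Z'}\Gamma_{Z'}$ and (4.6) yields $\Theta\lesssim\mathcal G_Z\mathcal G_{Z'}\Theta_{Z,Z'}$, where
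$$\Theta_{Z,Z'}(\theta)=m^{-d/2}\sum_{h\in\mathbb Z^d}w_Z(h)\,\Gamma_{Z'}(\theta BZh).$$
Geometric means commute with square roots and are dominated by arithmetic means. It is thus enough to prove the lemma for $\Theta_{Z,Z'}$, uniformly in $Z,Z'$ in the support of $\nu$.

Put $A_0=Z'^tBZ$, $\lambda=Z^tL$ and $\lambda'=Z'^tL$. The matrix $A_0$ and its inverse are bounded, and $|\lambda|\asymp|\lambda'|\asymp|L|$. Let $\hat w_{Z'}(\zeta)=\int w_{Z'}(h)e^{i\zeta\cdot h}dh$. Poisson summation gives
$$\Theta_{Z,Z'}(\theta)=m^{-d}\sum_{h,h'\in\mathbb Z^d}w_Z(h)\,\hat w_{Z'}(\theta A_0h-2\pi h').\tag{4.7}$$
The Gaussian function $w_{Z'}$ has width of order $b$ along $\lambda'$, and of order $\sqrt m$ in the orthogonal directions. Hence
$$\hat w_{Z'}(\zeta)\lesssim m^{(d-1)/2}\,b\,\exp\{-c(m|\zeta_\perp|^2+b^2|\zeta|^2)\},\tag{4.8}$$
where $\zeta_\perp$ is the component of $\zeta$ orthogonal to $\lambda'$.

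We now choose the adapted frame. If $L=0$, then $b=\sqrt m$ and any orthonormal frame will do. Otherwise, take an orthonormal basis of $\lambda^\perp$, followed by the unit vector along $A_0^{-1}\lambda'$. To see that this frame is uniformly nondegenerate, suppose first that $B=2Q$, and write $S\equiv Zs$ modulo $\ker Q$. Then $A_0^{-1}\lambda'=s$, and
$$\lambda\cdot A_0^{-1}\lambda'=L\cdot S=2Q(S)\asymp|L|^2,\tag{4.9}$$
since $Q\ge0$. The perturbation $B-2Q=o(1)$ changes the left side by $o(|L|^2)$. So $A_0^{-1}\lambda'$ makes an angle bounded below with $\lambda^\perp$.

Let $x_T\in\mathbb R^{d-1}$ and $x_N\in\mathbb R$ be the coordinates of $x\in\mathbb R^d$ in this frame. Then
$$w_Z(x)\le e^{-c(|x_T|^2/m+x_N^2/b^2)},\qquad\hat w_{Z'}(A_0x)\lesssim m^{(d-1)/2}\,b\,e^{-c(m|x_T|^2+b^2x_N^2)}.$$
Let $\Lambda$ be the lattice $\mathbb Z^d\times2\pi A_0^{-1}\mathbb Z^d$, with both factors written in these coordinates, and put $r=\sqrt m/b\ge1$. By (4.7) and (3.1),
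$$\Theta_{Z,Z'}(\theta)\lesssim m^{-(d+1)/2}\,b\;\alpha(a_r'a_bu_\theta\Lambda).\tag{4.10}$$

It remains to check the parameters in Proposition 3.1. Since $\sigma\lesssim n^{1/2+\delta}$, we have $r\lesssim n^{1/4}$ and
$$K=b\tau\gtrsim n^{-\eta-\delta}\min(n^{1/2}\tau,\ n^{1/6}\tau^{1/3}).$$
If $\tau\ge n^{-1/4}$, then $K\ge n^{1/20}$, and the factor in braces in (3.6) is bounded. If $\tau<n^{-1/4}$, then $K\gtrsim n^{-3\eta}$, and that factor is $O(n^{4\eta d})=O(n^{1/25})=O(\tau^{-1/4})$. In both cases $b^2\tau=K^2/\tau\ge2$. By (3.6) and (4.10), the average of $\Theta_{Z,Z'}^{1/2}$ is at most a constant times
$$m^{-(d+1)/4}\,b^{1/2}\Big(\frac{\sqrt m}b\Big)^{(d-5)/2}(b\tau)^{(d-4)/2}\,\tau^{-1/4}=\frac{\tau^{(d-4)/2-1/4}}{\sigma\sqrt m}\le\frac{\tau^{1/4}}{\sigma\sqrt m}.\qquad\square$$

We now remove the conditioning on $S$.

LEMMA 4.3. *With $\sigma$ and $R$ as in* (4.2), *$E[(\sigma\sqrt m)^{-1}(1+R)^{-2}]\lesssim n^{-1}$, uniformly in $y$.*

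PROOF. The variable in brackets is a function $\phi(z)$ of the projection $z$ of $S$ on $(\ker Q)^\perp\cong\mathbb R^d$. On a cube of side $\sqrt m$, $\sigma$ varies by a bounded factor and $Q$ by $O(\sigma\sqrt m)$. So $\phi$ varies by a bounded factor.

By Esseen's concentration inequality [10], the projection of a sum of at least $n/4$ observations falls in any such cube with probability $O((m/n)^{d/2})$. Split $S$ into two halves. If the cube is far from $0$, one of the halves must be large. By independence and (2.3), the cube centered at $z$ thus has probability $O((m/n)^{d/2}(1+|z|/\sqrt n)^{-d})$. Consequently
$$E\phi\lesssim n^{-d/2}\int_{\mathbb R^d}\phi(z)(1+|z|/\sqrt n)^{-d}dz.$$

Consider the region $\ell\le|z|+\sqrt m<2\ell$, on which $\sigma\asymp\ell$. Since $Q$ is positive definite on $\mathbb R^d$, the image under $Q$ of Lebesgue measure on this region has density $O(\ell^{d-2})$. The integral of $\phi$ over the region is therefore $O(\ell^{d-2})$. Summing over dyadic $\ell\ge\sqrt m$ gives
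$$E\phi\lesssim n^{-d/2}\sum_\ell\ell^{d-2}(1+\ell/\sqrt n)^{-d}\lesssim n^{-1}.\qquad\square$$

PROOF OF PROPOSITION 2.2. The event $|S|>n^{1/2+\delta}$ contributes $O(n^{-2})$. On its complement, Lemmas 4.1 and 4.2 bound the conditional expectation by
$$C\tau^{1/4}(\sigma\sqrt m)^{-1}(1+R)^{-2}+Cn^{-2}.$$
Now apply Lemma 4.3. □

This completes the proof of Theorem 2.1.

REMARK 4.1. Only finitely many moments were used, their number depending on $k$, and we have not tried to minimize it. For an exactly quadratic $H$, four moments suffice [16]. The sign condition on $Q$ is essential to (4.9), and we make no claim for indefinite forms.

**5. Applications.** We give three applications. In each of them the limit is the $\chi_d^2$ law, and the observations may be discrete.

APPLICATION 1. Let $(N_1,\dots,N_{d+1})$ be multinomial, with $n$ trials and fixed positive cell probabilities $p_j$. Let $\phi$ be of class $C^5$ near $1$, with $\phi(1)=0$ and $\phi''(1)=1$, and consider
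$$T_\phi=2n\sum_{j=1}^{d+1}p_j\,\phi\Big(\frac{N_j}{np_j}\Big).\tag{5.1}$$
The choice $\phi(u)=u\log u$ gives the likelihood ratio statistic. The Freeman–Tukey statistic and all power divergences of [7] are also of this form.

COROLLARY 5.1. *With six or more cells, $\sup_x|P(T_\phi\le x)-P(\chi_d^2\le x)|=O(n^{-1})$.*

PROOF. Take for $X$ the centered vector of cell indicators. Near $0$, put
$$H(x)=2\sum p_j\phi(1+x_j/p_j)-2\phi'(1)\sum x_j.$$
Then $T_\phi=nH(\overline X)$ outside an event of exponentially small probability. Here $Q(x)=\sum x_j^2/p_j$, so $Q(W)$ has the $\chi_d^2$ law. □

This removes the loss $n^{\mu_d}$ in [20] for every $d\ge5$.

APPLICATION 2. Let $\xi_1,\dots,\xi_n$ be i.i.d. from a parametric family with log density $\ell(\xi;\vartheta)$, $\vartheta\in\mathbb R^q$, with respect to an arbitrary dominating measure. Let the true value be $0$. The null hypothesis is that the last $d$ coordinates of $\vartheta$ vanish. Assume that:

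(i) $\ell(\xi;\cdot)$ is of class $C^5$ on a ball about $0$;

(ii) its derivatives of orders one to four at $0$, and the supremum over the ball of the absolute values of its fifth derivatives, have finite moments of all orders;

(iii) the score has mean zero and nonsingular covariance matrix $\mathcal I=-E\nabla^2\ell(\xi;0)$.

Let $T_n$ be twice the difference between the unrestricted and the restricted maximum of the log likelihood. Both maxima are taken within a fixed, sufficiently small closed ball about $0$.

COROLLARY 5.2 (Wilks' theorem with rate). *If $d\ge5$, then $\sup_x|P(T_n\le x)-P(\chi_d^2\le x)|=O(n^{-1})$.*

PROOF. As in [2], let $X$ be the centered vector of the derivatives $\partial^\beta\ell(\xi;0)$, $1\le|\beta|\le4$. Put
$$\pi(\vartheta,x)=\sum_{1\le|\beta|\le4}\{x_\beta+E\partial^\beta\ell(\xi;0)\}\frac{\vartheta^\beta}{\beta!}.$$
For small $x$, this is strongly concave in $\vartheta$ on a small ball. Let $H(x)$ be twice the difference between its unrestricted and restricted maxima there. By the implicit function theorem, $H$ is smooth near $0$. Its quadratic part is $s^t\mathcal I^{-1}s-s_0^t\mathcal I_0^{-1}s_0$, where $s$ is the score component of $x$ and the subscript $0$ selects the first $q-d$ coordinates. Hence $Q(W)$ has the $\chi_d^2$ law.

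Outside an event of probability $O(n^{-1})$, we have $|\overline X|\le n^{-1/2+\delta}$, and the sample average of the supremum in (ii) is bounded. The function $n^{-1}\sum_i\{\ell(\xi_i;\vartheta)-\ell(\xi_i;0)\}$ then differs from $\pi(\vartheta,\overline X)$ by $O(|\vartheta|^5)$. Both functions vanish at $0$ and are at most $C|\overline X||\vartheta|-c|\vartheta|^2$ on the ball. All four maxima are therefore attained within distance $O(|\overline X|)$ of $0$. It follows that
$$|T_n-nH(\overline X)|\lesssim n|\overline X|^5\le n^{-1},$$
and Theorem 2.1 applies. □

The conclusion carries over to the global likelihood ratio whenever both maximum likelihood estimators lie in the ball with probability $1-O(n^{-1})$.

APPLICATION 3. Let $\xi$ be a centered random vector in $\mathbb R^d$, with finite moments of all orders and nonsingular covariance matrix $\Sigma$. Take $X=(\xi,\xi\xi^t-\Sigma)$ and
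$$H(x_1,x_2)=x_1^t(\Sigma+x_2-x_1x_1^t)^{-1}x_1.$$
Then $nH(\overline X)$ is Hotelling's statistic, with the sample covariance normalized by $n$. Its chi-square approximation thus has error $O(n^{-1})$ for all $d\ge5$.

The same argument applies to the extrinsic mean of a distribution on a $d$-dimensional manifold embedded by a map $j$. Assume the hypotheses of Theorem 3.1 of [3], that $j(\xi)$ has moments of all orders, and that the projection on the embedded manifold is smooth near $Ej(\xi)$. The pivot (3.10) of [3] is then $n$ times a smooth function of the sample means of $j(\xi)$ and $j(\xi)j(\xi)^t$. This function satisfies (2.1) after centering, and the limit law is $\chi_d^2$. For $d\ge5$, the resulting confidence region has coverage error $O(n^{-1})$, whether or not the distribution has an absolutely continuous component. This covers, for example, planar shapes with five or more landmarks.
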